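\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Breakdown of the Single Ring Theorem]{Breakdown of the Single Ring Theorem under a non-normality penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex $n\times n$ random matrices with density proportional to $\exp(-n\Tr V(A^*A)-ng\Tr[A,A^*]^2)$. When $g=0$, the Single Ring Theorem says that the eigenvalues fill one disc or one annulus, whatever the potential $V$. Feinberg, Riser, Scalettar and Zee observed numerically that, for $V(x)=x(x-4)^2$, this ring splits in two at $g\approx0.055$. We prove that both phases exist. We first show that for every polynomial $V$ the single ring survives at small $g$. We then show that at large $g$ the spectrum splits into separated macroscopic groups, one for each global minimum of $V$. Finally, we solve the model with two prescribed singular values: we obtain its limit law, its critical coupling and the edges of the gap. It follows that for $V(x)=\lambda x(x-4)^2$, in the limit of deep wells $\lambda\to\infty$, the gap opens exactly at $g=(3+2\sqrt2)/96\approx0.0607$. The main tool is a variational formula which expresses the logarithmic potential of the eigenvalues through a system of classical spins.
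\end{abstract}

\maketitle

\section{Introduction}

The singular values of a non-Hermitian matrix say little about its eigenvalues. If the law of a large random matrix is invariant under left and right multiplication by unitary matrices, then its eigenvalues fill a single disc or annulus, however many gaps its singular values may have. This is the \emph{Single Ring Theorem} of Feinberg and Zee \cite{FZ,FSZ}. It was proved by Guionnet, Krishnapur and Zeitouni in \cite{GKZ} and completed in \cite{GZ,RV}, the limit being the measure computed by Haagerup and Larsen in \cite{HL}. For a normal matrix the situation is the opposite one: the moduli of the eigenvalues are the singular values, and every gap remains visible. To study the passage from one behavior to the other, Feinberg, Riser, Scalettar and Zee \cite{FRSZ} introduced the law
\begin{equation}\label{model}
\frac1{Z_n}\exp\big(-n\Tr V(A^*A)-ng\Tr[A,A^*]^2\big)\,dA
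\end{equation}
on $n\times n$ complex matrices, where $g\ge0$ penalizes non-normality. Their simulations, made with $V(x)=x(x-4)^2$, show a disc for small $g$, and a disc surrounded by an annulus beyond a critical value estimated as $0.055\pm0.005$. To our knowledge, neither phase has been established for any $g>0$, and no formula for a critical value has been proposed. The proofs available at $g=0$ rely on the Haar distribution of the unitary factor of $A$, which is lost as soon as $g>0$. Note also that the persistence of the ring is not a matter of continuity, since a small change of a measure can open thin gaps in its support.

In this paper, we prove that the transition takes place. For every polynomial $V$ and all small $g$, the limit eigenvalue distributions are supported by a single ring (this is the hardest point). For large $g$, the spectrum splits according to the global minima of $V$, so that the ensemble simulated in \cite{FRSZ} does split. Both facts come from results on matrices with prescribed singular values, which require no regularity of these singular values. Then we solve exactly the case where only two singular values occur. Depending on their ratio, the gap opens either continuously or with a jump. This solution governs the potentials with two deep wells, and for the cubic potential above it gives the critical value $(3+2\sqrt2)/96\approx0.0607$.

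Our proofs go through the mean squared modulus of the characteristic polynomial. Its relation to the eigenvalue density was studied, for Haar unitary factors, by Fyodorov and Khoruzhenko \cite{FK}. A second moment method was also developed by Han and Song \cite{HS} for matrices with a variance profile, where annular gaps can occur as well. Here we write this moment as the trace of a positive operator on $(\C^2)^{\otimes n}$ and evaluate it with spin coherent states, in the spirit of Lieb \cite{L}. The use of Schwinger--Dyson equations on the unitary group goes back, in this context, to \cite{GKZ}. Hermitian models with a strong commutator term are studied in \cite{GMS}.

\section{Results}

\subsection{Setup and assumptions}

We denote by $\mu_A$ the empirical eigenvalue distribution of $A$ and by $\dist$ the L\'evy--Prokhorov distance. We set $\tr=\frac1n\Tr$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ are the operator, trace and Frobenius norms. A \emph{ring law} is a rotation invariant probability measure with support $\{a\le|z|\le b\}$ for some $0\le a\le b$. We consider two models.

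\smallskip
\noindent-- \textbf{Model 1} (polynomial potential). The matrix $A$ has law \eqref{model}, with $g>0$ and $V$ a non-constant real polynomial with positive leading coefficient. We normalize $V$ by $\min_{[0,\infty)}V=0$ and denote by $w_1<\dots<w_p$ its zeros in $[0,\infty)$.

\smallskip
\noindent-- \textbf{Model 2} (prescribed singular values). We have $A=UT$, where $T=\diag(s_1,\dots,s_n)$ is deterministic, with $0\le s_i\le M$ for a constant $M$. We write $B=T^2=\diag(b_1,\dots,b_n)$. For some fixed $g\ge0$, the unitary matrix $U$ has law
\begin{equation}\label{tilt}
\frac1{Z}\,e^{W(U)}\,dU,\qquad W(U)=2gn\Tr(BUBU^*),
\end{equation}
where $dU$ is the Haar measure.

\begin{rem}\label{cond}
For $A=UT$ we have $\Tr[A,A^*]^2=2\Tr B^2-2\Tr(BUBU^*)$. Hence, by the singular value decomposition, Model 1 conditioned on its singular values is Model 2, up to a unitary conjugation. The law \eqref{tilt} is invariant under left and right multiplication by the unitary matrices which commute with $T$. In particular $\E\mu_A$ is rotation invariant.
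\end{rem}

\subsection{Main results}

We begin with Model 2.

\begin{theo}[One ring at weak coupling]\label{tweak}
Suppose that
\begin{equation}\label{small}
\sup_n\ g\,\big(\max_ib_i-\min_ib_i\big)^2<\frac18 .
\end{equation}
Then $\dist(\mu_A,\E\mu_A)\to0$ in probability, and every limit point of $\E\mu_A$ is a ring law.
\end{theo}

\begin{theo}[Gaps open at strong coupling]\label{tstrong}
Fix $M$, $0\le s_-<s_+$ and $0<\ep<(s_+-s_-)/2$. There is $g_1$ such that the following holds for all $g\ge g_1$, all $n$ and all $T$ with no $s_i$ in $(s_-,s_+)$. With probability at least $1-e^{-n}$, the matrix $A$ has no eigenvalue in $\{s_-+\ep\le|z|\le s_+-\ep\}$, and the number of its eigenvalues with larger modulus is $\#\{i:s_i\ge s_+\}$.
\end{theo}

Let us now locate the transition when $T=t_1I_{n_1}\oplus t_2I_{n_2}$, with $t_1>t_2\ge0$ and $n_j/n\to\alpha_j\in(0,1)$. We set
$$\Delta=t_1^2-t_2^2,\qquad\beta=2g\Delta^2,\qquad\sigma=\sqrt{\alpha_1\alpha_2},\qquad\alpha=\min(\alpha_1,\alpha_2).$$
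Let $\nu_\beta$ be the unique minimizer, among positive measures of mass $\alpha$ on $[0,1]$, of
\begin{equation}\label{energy}
\int\big(\beta y-|\alpha_1-\alpha_2|\log y\big)\,d\nu(y)-\iint\log|y-y'|\,d\nu(y)\,d\nu(y'),
\end{equation}
and let $\mathcal E(w)=\int\log(1-wy)\,d\nu_\beta(y)$. Put $\kappa=\infty$ if $\beta<1+2\sigma$, and otherwise let $\kappa$ be the smaller solution of $\beta=1+\kappa+\sigma^2/\kappa$. Lastly, define
\begin{equation}\label{gc}
\kappa_*=\frac{\sigma^2\Delta}{t_2(t_2+2\sigma t_1)}\in(0,\infty],\qquad k=\min(\sigma,\kappa_*),\qquad g_c=\frac{1+k+\sigma^2/k}{2\Delta^2}.
\end{equation}

\begin{theo}[Exact solution for two singular values]\label{ttwo}
For such $T$ and every $g\ge0$, $\mu_A$ converges in probability to the rotation invariant law $\mu$ such that, for all real $\ell$,
\begin{multline}\label{var2}
\int\max(\ell,\log|z|^2)\,d\mu(z)\\
=\max_{0\le\psi_1,\psi_2\le\pi/2}\Big\{\mathcal E\big(\sin^2(\psi_1-\psi_2)\big)-\sum_{j=1}^2\alpha_j\log\Big(\frac{\cos^2\psi_j}{e^\ell}+\frac{\sin^2\psi_j}{t_j^2}\Big)\Big\}
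\end{multline}
(if $t_2=0$, one takes $\psi_2=0$ and $0/0=0$).
\begin{enumerate}
\item If $g<g_c$, then $\mu$ is a ring law.
\item If $g>g_c$, the support of $\mu$ has exactly two components, the inner one having mass $\alpha_2$. The gap between them is the set of $z$ such that $t_2<|z|<t_1$ and
\begin{equation}\label{gap}
\frac{|z|^2}{\alpha_1(t_1^2-|z|^2)}+\frac{t_2^2}{\alpha_2(|z|^2-t_2^2)}<\frac1\kappa .
\end{equation}
\end{enumerate}
\end{theo}

We can now state our results on Model 1.

\begin{theo}[Existence of both phases]\label{tpot}
Let $V$ be as in Model 1.
\begin{enumerate}
\item There is $g_0>0$ such that for $0<g\le g_0$, every limit point in distribution of $\mu_A$ is almost surely a ring law.
\item Let $\ep>0$ be such that the sets $R_j=\{z:\,\big||z|-\sqrt{w_j}\big|\le\ep\}$, $1\le j\le p$, are disjoint. For every large enough $g$ there is $c>0$ such that, with probability tending to one, all the eigenvalues of $A$ lie in $R_1\cup\dots\cup R_p$ and each $R_j$ contains at least $cn$ of them.
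\end{enumerate}
\end{theo}

The potential of \cite{FRSZ} has $p=2$, so it goes through both phases. The next theorem gives the threshold when its wells are made deep.

\begin{theo}[Critical coupling for deep wells]\label{tdeep}
Let $V(x)=\lambda x(x-4)^2$ and fix $g>0$. Let $\mu_g$ be the law of Theorem \ref{ttwo} for $t_1=2$, $t_2=0$, $\alpha_1=2/3$, so that $g_c=(3+2\sqrt2)/96$.
\begin{enumerate}
\item For all $\ep>0$, $\ \lim_{\lambda\to\infty}\limsup_{n\to\infty}\pro(\dist(\mu_A,\mu_g)>\ep)=0$.
\item If $g<g_c$, the support of $\mu_g$ is a disc of positive radius.
\item If $g>g_c$, let $0<\ep<\sqrt{1-g_c/g}$. For every large enough $\lambda$, with probability tending to one, $A$ has no eigenvalue in
\begin{equation}\label{ann}
\{\ep\le|z|\le2\sqrt{1-g_c/g}-\ep\},
\end{equation}
and $|\mu_A(|z|<\ep)-1/3|\le\ep$.
\end{enumerate}
\end{theo}

\begin{rem}
The threshold of Theorem \ref{tdeep} is exact in the limit $\lambda\to\infty$ only. We do not compute the critical value at $\lambda=1$, the case simulated in \cite{FRSZ}, and at fixed $\lambda$ we do not prove that the two phases meet at a single point. For $g<g_c$, the theorem excludes gaps of any fixed width, but not gaps whose width would vanish as $\lambda\to\infty$.
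\end{rem}

\subsection{Examples}

\begin{ex}
Take $\alpha_1=\alpha_2=1/2$ and $\rho=t_1/t_2$. Then
$$g_c\Delta^2=\frac{(\rho+1)^2}{8(\rho-1)}\quad\text{if }\rho\le3,\qquad\qquad g_c\Delta^2=1\quad\text{if }\rho\ge3 .$$
For $\rho\le3$ the gap grows from the circle $|z|^2=t_1t_2$. For $\rho>3$ it has a positive width as soon as it appears. In this second case the breakdown occurs when $\nu_\beta$ loses its hard edge at $1$, which is a transition of Gross--Witten type \cite{GW}.
\end{ex}

\begin{ex}
If $t_2=0$, then $g_c\Delta^2=\frac12+\sigma$, which tends to $\frac12$ as $\alpha_2\to0$. So the constant $\frac18$ in \eqref{small} cannot be replaced by a number larger than $\frac12$.
\end{ex}

\subsection{Preliminaries to the proofs}

Until Section \ref{spot} we work with Model 2. The dependence on $n$ is implicit, all statements about sequences also apply to subsequences, and $C,c$ denote positive constants independent of $n$. For $\eta\ge0$, put
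$$f_\eta(z)=\tr\log\big((A-z)^*(A-z)+\eta^2\big).$$
For a compactly supported rotation invariant law $\mu$, put
$$\Phi_\mu(\ell)=\int\max(\ell,\log|w|^2)\,d\mu(w).$$
This function is convex, with right derivative $\mu(|w|^2\le e^\ell)$. Hence \emph{$\mu$ fails to be a ring law if and only if $\Phi_\mu$ is affine, with slope in $(0,1)$, on some interval}. We write $\Phi_n=\Phi_{\E\mu_A}$, so that $\Phi_n(\log|z|^2)=\E f_0(z)$. Weak convergence of $\E\mu_A$ is equivalent to pointwise convergence of $\Phi_n$. We shall often use the following bound, obtained by differentiation:
\begin{equation}\label{lip}
\big|\tr\log(Y^*Y+\eta^2)-\tr\log(Y'^*Y'+\eta^2)\big|\le\frac{\|Y-Y'\|_1}{\eta n}\le\frac{\|Y-Y'\|_2}{\eta\sqrt n}.
\end{equation}

The proofs of the next three statements are postponed to Section \ref{stec}.

\begin{lemma}\label{lsv}
For $z\ne0$ and $0<\eta\le1$, we have $0\le\E f_\eta(z)-\E f_0(z)\le C\eta^{1/3}$, where $C$ depends only on $z$, $g$ and $M$.
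\end{lemma}

We say that the sequence $T$ is \emph{concentrated} if for all $z\neq0$ and $\eta,\ep>0$ there is $c>0$ such that $\pro(|f_\eta(z)-\E f_\eta(z)|>\ep)\le e^{-cn^2}$ for large $n$.

\begin{lemma}\label{lconc}
Suppose that $T$ is concentrated.
\begin{enumerate}
\item For all $z\ne0$, $\ \frac1n\log\E|\det(z-A)|^2=\Phi_n(\log|z|^2)+o(1)$.
\item $\dist(\mu_A,\E\mu_A)\to0$ in probability.
\item Any bounded sequence $T'$ with $\|T-T'\|_2=o(\sqrt n)$ is concentrated, and the functions $\Phi_n$ of $T$ and $T'$ differ by $o(1)$.
\end{enumerate}
\end{lemma}

Let us introduce the spin system. We index the canonical basis of $(\C^2)^{\otimes n}$ by the subsets $I\subset\{1,\dots,n\}$, where $i\in I$ means that the $i$-th factor is the second basis vector. Let $U_{IJ}$ be the submatrix of $U$ with rows in $I$ and columns in $J$. Define a matrix $\Pi$ and a diagonal matrix $D_\ell$ by
$$\Pi(I,J)=\mathbf 1_{|I|=|J|}\,\E|\det U_{IJ}|^2,\qquad D_\ell(I,I)=e^{\ell(n-|I|)}\prod_{i\in I}b_i ,$$
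and put $K_\ell=D_\ell^{1/2}\Pi D_\ell^{1/2}$. For $\theta\in[0,\pi/2]^n$, set
$$\chi_\theta=\bigotimes_i(\cos\theta_i,\sin\theta_i),\qquad L_\ell(\theta)=\frac1n\log\la\chi_\theta,K_\ell\chi_\theta\ra .$$
Note that $D_\ell^{1/2}\chi_\theta=\bigotimes_i(e^{\ell/2}\cos\theta_i,\,s_i\sin\theta_i)$. Lastly, let
$$p_l(I)=\sum_{J:\,|J\setminus I|=l}\Pi(I,J).$$

\begin{propo}[Spin formula]\label{pspin}
\
\begin{enumerate}
\item The matrix $\Pi$ is positive semidefinite, with $\|\Pi\|\le1$, $\Pi(I,I)\ge2^{-n}$ and $\Pi(I,J)=\Pi(I^c,J^c)$.
\item Let $\xi=\bigotimes_i\xi_i$ with $\xi_i\in\mathbb R^2$. If $\xi_i=(1,X_i)$ and $X=\diag(X_i)$, then
\begin{equation}\label{sp1}
\la\xi,\Pi\xi\ra=\E\det(1+XUXU^*).
\end{equation}
If the $\xi_i$ are unit vectors, equal to one vector on $I$ and to another one on $I^c$, and if $u$ is the squared scalar product of these two vectors, then
\begin{equation}\label{sp2}
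\la\xi,\Pi\xi\ra=\E\det\big(1-(1-u)U_{II^c}U_{II^c}^*\big)=\sum_lp_l(I)\,u^l .
\end{equation}
\item If $T$ is concentrated and has $o(n/\log n)$ distinct entries, then for all $\ell$,
\begin{equation}\label{sp3}
\Phi_n(\ell)=\max_\theta L_\ell(\theta)+o(1).
\end{equation}
This stays true if one imposes $\theta_i=\theta_j$ whenever $s_i=s_j$.
\end{enumerate}
\end{propo}

\subsection{Sketch of the proofs}

Formula \eqref{sp3} describes classical spins $\theta_i$ in a field which depends on $\log b_i-\ell$. For fixed $\theta$, the function $\ell\mapsto L_\ell(\theta)$ is convex. It is affine when all the spins are at the poles $0$ and $\pi/2$, and it has some curvature otherwise. A gap thus corresponds to a maximizer with all its spins at the poles.

$\bullet$ For Theorem \ref{tweak}, a Poincar\'e inequality shows that such a configuration can always be improved: tilting the spins by a small angle gains an amount linear in the angle and costs a quadratic one.

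$\bullet$ For Theorem \ref{tstrong}, we use that no rank one modification of a typical $U$ increases $\Tr(BUBU^*)$ by much. This forces $U$ to be close, in operator norm, to a block diagonal matrix.

$\bullet$ For Theorem \ref{ttwo}, only two spins remain, and \eqref{gap} is the stability condition for the configuration where they are at opposite poles.

$\bullet$ Theorems \ref{tpot} and \ref{tdeep} follow by conditioning, once the singular values are located.

\section{Weak coupling: proof of Theorem \ref{tweak}}

Hypothesis \eqref{small} is used only through the following lemma, proved in Section \ref{stec}.

\begin{lemma}\label{lweak}
Suppose that \eqref{small} holds.
\begin{enumerate}
\item For all $C,\ep>0$ there is $c>0$ such that, for large $n$, every real function $F$ with $|F(U)-F(U')|\le\frac Cn\|U-U'\|_1$ satisfies $\pro(|F-\E F|>\ep)\le e^{-cn^2}$.
\item For all $\delta>0$ there are $c_1,c_2>0$ such that for large $n$, for $\delta n\le|I|\le(1-\delta)n$ and $1\le l\le c_2n$, we have $p_l(I)\ge(c_1n/l)^{2l}\,p_0(I)$.
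\end{enumerate}
\end{lemma}

By \eqref{lip}, $T$ is concentrated, so Lemma \ref{lconc} gives the first assertion of the theorem. By the same lemma we may round the $s_i$ down to multiples of $n^{-1/2}$. This preserves \eqref{small} for large $n$, and \eqref{sp3} now applies.

Suppose that $\E\mu_A$ converges, along a subsequence, to a measure which is not a ring law. Then $\Phi=\lim\Phi_n$ is affine on some interval $[\ell_0-\tau,\ell_0+\tau]$, with slope $1-m\in(0,1)$. We shall reach a contradiction. Put $\zeta=e^{\ell_0}$.

\medskip
\noindent$\bullet$ \textbf{Step one:} \emph{there is $\gamma>0$ such that for large $n$ and all $I$,}
\begin{equation}\label{ising}
\tfrac1n\log K_{\ell_0}(I,I)\le\Phi(\ell_0)-\gamma .
\end{equation}
The function $\ell\mapsto\frac1n\log K_\ell(I,I)$ is one of the functions $L_\ell(\theta)$. Unless it is equal to $-\infty$, it is affine with slope $1-|I|/n$. By \eqref{sp3} at $\ell_0\pm\tau$, its value at $\ell_0$ is at most $\Phi(\ell_0)-\tau\big||I|/n-m\big|+o(1)$. So it remains to treat the sets with $\delta n\le|I|\le(1-\delta)n$, where $\delta=\frac12\min(m,1-m)$, and with $b_i>0$ for all $i\in I$.

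Let $u\in(0,1)$. Take $\theta_i=0$ for $i\notin I$. For $i\in I$, choose $\theta_i$ so that $(\sqrt\zeta\cos\theta_i,s_i\sin\theta_i)$ is parallel to $(\sqrt u,\sqrt{1-u})$. The squared length of this vector is
$$\frac{b_i}{1-u+ub_i/\zeta}\ge b_i\,e^{-uM^2/\zeta}.$$
By \eqref{sp2}, for every $l$,
$$\la\chi_\theta,K_{\ell_0}\chi_\theta\ra\ge K_{\ell_0}(I,I)\,e^{-nuM^2/\zeta}\,u^l\,\frac{p_l(I)}{p_0(I)} .$$
Choose $l=\lfloor\ep n\rfloor$ and $u=e(\ep/c_1)^2$. By Lemma \ref{lweak}, $u^lp_l(I)/p_0(I)\ge e^l$, hence
$$L_{\ell_0}(\theta)\ge\tfrac1n\log K_{\ell_0}(I,I)+\ep-C\ep^2-1/n .$$
For small $\ep$, this and \eqref{sp3} give \eqref{ising}.

\medskip
\noindent$\bullet$ \textbf{Step two:} \emph{almost optimal configurations are not at the poles.}
For $\theta\in[0,\pi/2)^n$, put $X_i=\zeta^{-1/2}s_i\tan\theta_i$. Let $H$ be the binary entropy function, choose $q\in(0,1/4)$ with $2H(2q)<\gamma/2$, and put $\ep_0=8^{-1/q}$. We claim that for large $n$,
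\begin{equation}\label{nonpolar}
L_{\ell_0}(\theta)\ge\Phi(\ell_0)-\gamma/4\quad\Longrightarrow\quad\#\{i:\ep_0\le X_i\le1/\ep_0\}>qn .
\end{equation}
Write $D_{\ell_0}^{1/2}\chi_\theta=r\xi$, where $\xi$ is the product of the unit vectors parallel to $(1,X_i)$, and let $I_0=\{i:X_i>1\}$. As $\Pi$ is positive semidefinite and all entries are non-negative,
$$2^{-n}\le\xi(I_0)\,\Pi(I_0,I_0)^{1/2}\le\la\xi,\Pi\xi\ra^{1/2}\le\sum_I\xi(I)\,\Pi(I,I)^{1/2}.$$
Suppose that at most $qn$ of the $X_i$ lie in $[\ep_0,1/\ep_0]$. If $|I\triangle I_0|>2qn$, then $\xi(I)\le\ep_0^{qn}=8^{-n}$. These sets contribute at most $4^{-n}$ to the sum, which is at most half of $\la\xi,\Pi\xi\ra^{1/2}$. There are at most $e^{nH(2q)}$ other sets, and for each of them
$$r\,\xi(I)\,\Pi(I,I)^{1/2}=\chi_\theta(I)\,K_{\ell_0}(I,I)^{1/2}\le K_{\ell_0}(I,I)^{1/2}.$$
By \eqref{ising}, $L_{\ell_0}(\theta)\le\Phi(\ell_0)-\gamma+2H(2q)+o(1)$. This proves \eqref{nonpolar}.

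\medskip
\noindent$\bullet$ \textbf{Step three:} \emph{curvature.}
For a function $h$, put $\delta_th=h(t)+h(-t)-2h(0)$, and let $S(t)=e^t+e^{-t}-2$. For $a\ge0$ and $h(t)=\log(1+ae^t)$, we have
\begin{equation}\label{soft}
\delta_th=\log\Big(1+\frac a{(1+a)^2}\,S(t)\Big).
\end{equation}
Fix $\tau_1\ge\tau$ such that $q\log(1+\ep_0^2S(\tau_1)/4)\ge3$, and put $\omega=S(\tau)/S(\tau_1)$. By concavity of the logarithm, such functions satisfy $\delta_\tau h\ge\omega\,\delta_{\tau_1}h$.

Take a maximizer of $L_{\ell_0}$ and replace each $\theta_i$ by $\min(\theta_i,\pi/2-\ep_1)$. All entries being non-negative, this lowers $L_{\ell_0}$ by at most $\gamma_1=-2\log\cos\ep_1$. We choose $\ep_1$ so that $\gamma_1<\min(\gamma/8,\omega/4)$. For the resulting $\theta$, the $X_i$ are bounded uniformly in $n$, and \eqref{nonpolar} applies. Define
$$G_U(t)=\tfrac1n\log\det(1+e^tXUXU^*),\qquad G(t)=\tfrac1n\log\E\,e^{nG_U(t)},$$
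and $\bar G(t)=\frac1n\sum_i\log(1+e^tX_i^2)$. By \eqref{sp1}, $L_{\ell_0-t}(\theta)-G(t)$ is an affine function of $t$. By \eqref{sp1} and Proposition \ref{pspin}(1), $\bar G-\log2\le G\le\bar G$. By \eqref{nonpolar} and \eqref{soft}, $\delta_{\tau_1}\bar G\ge3$. Hence $\delta_{\tau_1}G\ge1$.

The eigenvalues of $XUXU^*$ are non-negative, so $\delta_\tau G_U\ge\omega\,\delta_{\tau_1}G_U$ for every $U$. Moreover $G_U(t)=\tr\log(1+Y^*Y)$ with $Y=e^{t/2}X^{1/2}UX^{1/2}$. This function is bounded, and by \eqref{lip} and Lemma \ref{lweak}(1) we get $G(t)=\E G_U(t)+o(1)$ for each $t$. It follows that $\delta_\tau G\ge\omega-o(1)$. Using \eqref{sp3} at $\ell_0\pm\tau$ and letting $n\to\infty$, we obtain
$$\Phi(\ell_0+\tau)+\Phi(\ell_0-\tau)\ge2\Phi(\ell_0)-2\gamma_1+\omega>2\Phi(\ell_0).$$
This is impossible, since $\Phi$ is affine on $[\ell_0-\tau,\ell_0+\tau]$. \qed

\section{Strong coupling: proof of Theorem \ref{tstrong}}

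Put $\wt B=UBU^*$. Let $\delta>0$ be small. In this section, the constants in $O(\cdot)$ depend only on $M$ and $s_\pm$. For a unit vector $v$, define
$$\gamma(v)=\la v,\wt BBv\ra-\la v,\wt Bv\ra\la v,Bv\ra .$$
For $R=1+(e^{it}-1)vv^*$, a direct computation gives
$$W(RU)-W(U)=2gn\,h(v,t),\qquad h(v,t)=2\re\big((e^{it}-1)\gamma(v)\big).$$
By invariance of the Haar measure, $\E\,e^{W(RU)-W(U)}=1$, so $\pro(h(v,t)>\delta/2)\le e^{-gn\delta}$. The function $h$ is $O(1)$-Lipschitz in $(v,t)$. We apply a union bound over a net with $O(1/\delta)^{2n+1}$ points. If $g$ is large enough in terms of $\delta$ and $M$, then with probability at least $1-e^{-n}$ we have $h\le\delta$ everywhere, that is, $2(|\gamma(v)|-\re\gamma(v))\le\delta$ for all $v$. Since $2i\operatorname{Im}\gamma(v)=\la v,[\wt B,B]v\ra$, this implies
\begin{equation}\label{almost}
\|[B,\wt B]\|=O(\sqrt\delta),\qquad\re\gamma(v)\ge-\delta\quad\text{for all }v .
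\end{equation}
The rest of the proof is deterministic.

Let $P$ be the spectral projection of $B$ on $[s_+^2,\infty)$, let $\wt P=UPU^*$ and $Q=P-\wt P$. Writing the projections as Cauchy integrals, we see that $[P,\wt B]$, $[B,\wt P]$ and $[P,\wt P]$ are $O(\sqrt\delta)$. The matrix $Q'=1-P-\wt P$ satisfies
$$Q^2+Q'^2=1,\qquad QQ'=-Q'Q=[\wt P,P].$$
Hence $Q^2(1-Q^2)=O(\delta)$, and the spectrum of $Q$ lies within $O(\sqrt\delta)$ of $\{-1,0,1\}$. This spectrum is symmetric: in $(-1,1)$ because $Q'$ anticommutes with $Q$, and then at $\pm1$ because $\Tr Q=0$.

Suppose that $\|Q\|>1/2$. Then the spectral projections $E_\pm$ of $Q$ on the eigenvalues close to $\pm1$ are both non-zero, and $[B,E_\pm]=O(\sqrt\delta)$. Let $u_\pm$ be a unit eigenvector of $E_\pm BE_\pm$ in the range of $E_\pm$, with eigenvalue $x_\pm$. Then $Bu_\pm=x_\pm u_\pm+O(\sqrt\delta)$. Put $\wt x_\pm=\la u_\pm,\wt Bu_\pm\ra$. As $\la u_\pm,Qu_\pm\ra=\pm1+O(\sqrt\delta)$, we have, up to errors $O(\sqrt\delta)$,
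$$x_+\ge s_+^2,\qquad\wt x_+\le s_-^2,\qquad x_-\le s_-^2,\qquad\wt x_-\ge s_+^2 .$$
For $v=(u_++u_-)/\sqrt2$, this gives
$$\re\gamma(v)=\tfrac14(x_+-x_-)(\wt x_+-\wt x_-)+O(\sqrt\delta)\le-\tfrac14(s_+^2-s_-^2)^2+O(\sqrt\delta),$$
which contradicts \eqref{almost} for small $\delta$. Therefore $\|PU-UP\|=\|Q\|=O(\sqrt\delta)$.

Let $U_0=PUP+(1-P)U(1-P)$. Then $\|U-U_0\|=O(\sqrt\delta)$, and $U_0T$ is block diagonal. The singular values of its first block are at least $s_+-O(\sqrt\delta)$, and those of the second one are at most $s_-$. So the theorem holds for $U_0T$, and for $s_-+\ep\le|z|\le s_+-\ep$ the least singular value of $U_0T-z$ is at least $\ep-O(\sqrt\delta)$. For small $\delta$, no matrix of the segment $[U_0T,UT]$ has an eigenvalue in this annulus. We conclude by continuity of the eigenvalues. \qed

\section{Two singular values: proof of Theorem \ref{ttwo}}\label{stwo}

\subsection{Convergence}

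Write $U$ in blocks $U_{jk}$ of size $n_j\times n_k$. Up to a constant, $W(U)=-\beta n\|U_{12}\|_2^2$. We use the cosine-sine decomposition $U=V_1R(y)V_2$. Here $V_1$ and $V_2$ are block diagonal unitary matrices, and $R(y)$ is the direct sum of an identity matrix and of $\min(n_1,n_2)$ plane rotations with squared sines $y_i$. The $y_i$ are the squared singular values of $U_{12}$. Under the Haar measure, $V_1$, $V_2$ and $y$ can be taken independent, with $V_1,V_2$ Haar-distributed, and $y$ is a Jacobi ensemble \cite{C}. Under \eqref{tilt} the same is true, except that $y$ has density proportional to
\begin{equation}\label{jac}
\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{|n_1-n_2|}e^{-\beta ny_i},\qquad0\le y_i\le1 .
\end{equation}
Let $\nu^{(n)}=\frac1n\sum_i\delta_{y_i}$. By the large deviation principle for Jacobi ensembles \cite{HP} and Varadhan's lemma, for each $\delta>0$ there is $c>0$ such that for large $n$,
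\begin{equation}\label{ldp}
\pro\big(\dist(\nu^{(n)},\nu_\beta)>\delta\big)\le e^{-cn^2}.
\end{equation}

Let us check that $T$ is concentrated. Given $y$, the variable $f_\eta(z)$ concentrates at speed $n^2$, by Lemma \ref{lweak}(1) applied with $g=0$ to each of the four blocks of $V_1,V_2$. Its conditional mean is a symmetric function of $y$. By \eqref{lip} and the bound $\|R(y)-R(y')\|_2^2\le4\sum_i|y_i-y_i'|$, it is a continuous function of $\nu^{(n)}$, uniformly in $n$. So \eqref{ldp} gives the claim.

We now apply \eqref{sp3} with one angle $\theta_j$ for each block. Write
$$\xi_j=(e^{\ell/2}\cos\theta_j,\,t_j\sin\theta_j)=r_j(\cos\psi_j,\sin\psi_j).$$
If $t_j>0$, then $\psi_j$ ranges over $[0,\pi/2]$ and $r_j^{-2}=e^{-\ell}\cos^2\psi_j+t_j^{-2}\sin^2\psi_j$. If $t_2=0$, the best choice is $\theta_2=\psi_2=0$. By \eqref{sp2},
$$L_\ell(\theta)=\mathcal E_n\big(\sin^2(\psi_1-\psi_2)\big)+\sum_j\frac{n_j}n\log r_j^2,\qquad\mathcal E_n(w)=\frac1n\log\E\prod_i(1-wy_i).$$
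The functions $\mathcal E_n$ are decreasing and at least $-\log2$ on $[0,1]$. By \eqref{ldp} they converge to $\mathcal E$ on $[0,1)$. Hence $\mathcal E$ is finite and continuous on $[0,1]$, the convergence is locally uniform on $[0,1)$, and $\limsup_n\sup_{w\ge1-\delta}\mathcal E_n(w)\le\mathcal E(1-\delta)$. It follows that $\Phi_n(\ell)$ converges to the right-hand side of \eqref{var2}, which we denote by $\Phi(\ell)$. With Lemma \ref{lconc}(2), this proves the convergence of $\mu_A$.

\subsection{Location of the gap}

The following lemma is proved in Section \ref{stec}.

\begin{lemma}\label{lkappa}
We have $\int\frac y{1-y}\,d\nu_\beta(y)=\kappa$. If $\beta\ge1+2\sigma$, then $\nu_\beta$ is a multiple of a Marchenko--Pastur law with upper edge $(1+2\sigma)/\beta$.
\end{lemma}

Suppose that $\Phi$ is affine, with slope in $(0,1)$, in a neighborhood of $\ell_0$, and take a maximizer at $\ell_0$. Keep its angles $\theta_1,\theta_2$ fixed and let $\ell$ vary. The expression in braces in \eqref{var2} equals
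$$\int\log\big((1-y)|\xi_1|^2|\xi_2|^2+y\la\xi_1,\xi_2\ra^2\big)\,d\nu_\beta(y)+\sum_j(\alpha_j-\alpha)\log|\xi_j|^2 .$$
Each logarithm is that of a polynomial in $e^\ell$ with non-negative coefficients. It is thus convex in $\ell$, and strictly convex unless the polynomial is a monomial. The whole expression is at most $\Phi$, with equality at $\ell_0$, so it is affine near $\ell_0$. Therefore $|\xi_1|^2|\xi_2|^2$ is a monomial in $e^\ell$, which means that $\psi_1,\psi_2\in\{0,\pi/2\}$.

The points $(0,0)$ and $(\pi/2,\pi/2)$ give the slopes $1$ and $0$, and are excluded. Put $\zeta=e^{\ell_0}$, and compare with these two points, using $\mathcal E(1)<0$. We see that $(0,\pi/2)$ could be a maximizer only if $t_1^2<\zeta<t_2^2$, which is impossible, and that $(\pi/2,0)$ can be one only if $t_2^2<\zeta<t_1^2$. Conversely, on any interval where $(\pi/2,0)$ is a maximizer, $\Phi$ is affine with slope $\alpha_2$. So it remains to find the $\zeta\in(t_2^2,t_1^2)$ for which $(\pi/2,0)$ is a maximizer.

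Put $u_1=\cos^2\psi_1$, $u_2=\sin^2\psi_2$, $a_1=t_1^2/\zeta-1$, $a_2=\zeta/t_2^2-1$ and
$$u=\cos^2(\psi_1-\psi_2)=\big(\sqrt{u_1(1-u_2)}+\sqrt{u_2(1-u_1)}\big)^2 .$$
If $t_2=0$, then $u_2=0$ and the terms with $j=2$ below are absent. The point $(\pi/2,0)$ is a maximizer if and only if, for all $u_1,u_2$,
\begin{equation}\label{stab}
\int\log\Big(1+\frac{uy}{1-y}\Big)\,d\nu_\beta(y)\le\sum_j\alpha_j\log(1+a_ju_j).
\end{equation}
If \eqref{stab} holds, let $(u_1,u_2)$ tend to $0$ along rays. By Fatou's lemma and Lemma \ref{lkappa}, we get $\kappa(\sqrt{u_1}+\sqrt{u_2})^2\le\sum_j\alpha_ja_ju_j$ for all $u_1,u_2$. By the Cauchy--Schwarz inequality and its equality case, this is equivalent to
\begin{equation}\label{stab2}
\sum_j\frac1{\alpha_ja_j}\le\frac1\kappa .
\end{equation}
Conversely, \eqref{stab2} gives $\kappa u\le\sum_j\alpha_ja_ju_j$. By Jensen's inequality and then Bernoulli's inequality (recall that $\alpha_j\ge\alpha$), the left-hand side of \eqref{stab} is at most
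$$\alpha\log\Big(1+\frac{\kappa u}\alpha\Big)\le\sum_j\alpha\log\Big(1+\frac{\alpha_j}\alpha a_ju_j\Big)\le\sum_j\alpha_j\log(1+a_ju_j).$$
So \eqref{stab} and \eqref{stab2} are equivalent.

The left-hand side of \eqref{stab2} is that of \eqref{gap} at $|z|^2=\zeta$. It is strictly convex in $\zeta\in(t_2^2,t_1^2)$, with infimum
$$\frac{(t_1/\sqrt{\alpha_1}+t_2/\sqrt{\alpha_2})^2}\Delta-\frac1{\alpha_1}=\frac1{\kappa_*}.$$
Hence there is exactly one gap if $\kappa<\kappa_*$, given by \eqref{gap}, and there is none otherwise. Finally, $\kappa$ decreases from $\sigma$ to $0$ as $\beta$ goes from $1+2\sigma$ to $\infty$. So $\kappa<\kappa_*$ for $g>g_c$, and $\kappa\ge\kappa_*$ for $g<g_c$. \qed

\section{Polynomial potentials: proofs of Theorems \ref{tpot} and \ref{tdeep}}\label{spot}

\subsection{Location of the singular values}

In Model 1, the unordered squared singular values $b_1,\dots,b_n$ have density proportional to
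\begin{equation}\label{sv}
\prod_{i<j}(b_i-b_j)^2\prod_ie^{-nV(b_i)}\int e^{-ng\|UBU^*-B\|_2^2}\,dU .
\end{equation}
By the Harish-Chandra--Itzykson--Zuber formula, this is proportional to
$$\prod_ie^{-nV(b_i)}\,\det\big[e^{-ng(b_i-b_j)^2}\big]_{i,j},$$
see \cite[Section 2]{FRSZ}. Given the $b_j$ with $j\ne i$, the density of $b_i$ is thus proportional to $e^{-nV(x)}\omega_i(x)$, where $\omega_i(x)$ is the ratio of this determinant, taken at $b_i=x$, to its principal minor without the index $i$. Put
$$d=g^{-1/2},\qquad\vartheta(t)=4\log(1+4\sqrt t).$$
The next lemma is proved in Section \ref{stec}.

\begin{lemma}\label{lomega}
\
\begin{enumerate}
\item We have $\omega_i\le1$. If $m$ of the $b_j$, $j\ne i$, are within distance $r\le d$ of $x$, then $\omega_i(x)\le e^{2n}(r/d)^{2m}$.
\item Let $J\subset[0,\infty)$ be an interval of length $h$. If at most $m$ of the $b_j$, $j\ne i$, are at distance less than $d$ from $J$, then
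$$\int_0^\infty e^{-nV}\omega_i\ge\frac h2\exp\big(-n\max_JV-m\,\vartheta(d/h)\big).$$
\end{enumerate}
\end{lemma}

Note that $\int_{\{V>\delta\}}e^{-nV}\le Ce^{-n\delta}$. So the lemma with $m=n$ and a union bound show that, for any fixed $J$, with probability tending to one,
\begin{equation}\label{loc}
\max_iV(b_i)\le\max_JV+2\vartheta(d/h).
\end{equation}

\subsection{Proof of Theorem \ref{tpot}}

(1) Take $J=[0,1]$ in \eqref{loc}. For small $g$, with probability tending to one, $\max_ib_i\le M^2:=C\log(1/g)$, where $C$ depends only on $V$. Choose $g_0$ so that $gM^4<1/8$ for $g\le g_0$. Let $\mathcal C$ be the set of all limit points of $\E\mu_A$ in Model 2, over all sequences with $\|T\|\le M$. This set is closed, by a diagonal argument. By Theorem \ref{tweak}, it consists of ring laws, and $\dist(\mu_A,\mathcal C)\to0$ in probability for each such sequence, hence uniformly in $T$. We conclude by Remark \ref{cond}.

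(2) Take $J=[w_1,w_1+g^{-1/4}]$. The right-hand side of \eqref{loc} tends to $0$ as $g\to\infty$. So for large $g$, with probability tending to one, each $b_i$ belongs to one of the sets $O_j=\{x\ge0:|\sqrt x-\sqrt{w_j}|<\ep/2\}$. We apply Theorem \ref{tstrong}, conditionally on $T$, to the $p-1$ gaps between these sets. Since the moduli of the eigenvalues lie between the extreme singular values, for large $g$ all the eigenvalues are in $\bigcup_jR_j$, and $R_j$ contains $\#\{i:b_i\in O_j\}$ of them.

Fix such a $g$, large enough for $O_j$ to contain all the $x\ge0$ with $|x-w_j|\le2d$. Let $E$ be the event that $O_j$ contains fewer than $cn$ of the $b_i$. We must show that $\pro(E)\to0$ for small $c$. Let $\delta\in(0,1)$. Choose $h<d$ and then $c$ so small that $J=[w_j,w_j+h]$ satisfies $\max_JV+c\,\vartheta(d/h)\le\delta$. On $E$, fewer than $cn$ of the $b_l$, $l\ne i$, lie in $O_j$. Under this last condition, which does not involve $b_i$, the conditional density of $b_i$ is at most $\frac2he^{n\delta}e^{-nV}\omega_i$. Therefore, outside an event of vanishing probability, $E$ implies that
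$$V(b_i)\le2\delta\quad\text{and}\quad\omega_i(b_i)\ge e^{-n}\qquad\text{for all }i .$$
By the first bound, every $b_i$ is within $r/2$ of a zero of $V$, where $r\to0$ as $\delta\to0$. Some $b_i$ then has at least $n/p-1$ other points within distance $r$. For small $\delta$ and large $n$, this contradicts the second bound, by Lemma \ref{lomega}(1). \qed

\subsection{Proof of Theorem \ref{tdeep}}

We first locate the singular values. By \eqref{loc} with $J=[0,1/\lambda]$, for large $\lambda$ we have $b_i(b_i-4)^2\le C\lambda^{-1}\log\lambda$ for all $i$, with probability tending to one. So the $b_i$ lie in $[0,1]\cup[3,5]$, close to $0$ or to $4$.

On this set, the integral over $U$ in \eqref{sv} and the factors $(b_i-b_j)^2$ which connect the two intervals contribute $e^{O(n^2)}$, uniformly in $\lambda$. Moreover $V$ is comparable to $\lambda x$ on $[0,1]$ and to $\lambda(x-4)^2$ on $[3,5]$. Rescale the variables by $\lambda^{-1}$ in the first interval and by $\lambda^{-1/2}$ in the second. We find that the integral of \eqref{sv} over the configurations with $n_2$ points in $[0,1]$ and $n_1=n-n_2$ points in $[3,5]$ is
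$$\exp\big(-(n_2^2+n_1^2/2)\log\lambda+O(n^2)\big),$$
uniformly in $n_2$ and in $\lambda\ge1$. Since $n_2^2+n_1^2/2=\frac32(n_2-n/3)^2+n^2/3$, we obtain the following. For every $\delta>0$ and every large enough $\lambda$, with probability tending to one, the singular values in decreasing order satisfy
\begin{equation}\label{near}
\|T-T^0\|\le\delta,\qquad T^0=2I_{n_1}\oplus0_{n_2},\qquad|n_2/n-1/3|\le\delta .
\end{equation}

Consider Model 2 for a deterministic sequence satisfying \eqref{near} with $\delta=\delta_n\to0$. We shall show that (a) $\mu_A\to\mu_g$ in probability, and (b) if $g>g_c$, then for large $n$, with probability at least $1-1/n$, $A$ has no eigenvalue in \eqref{ann} and exactly $n_2$ eigenvalues in $\{|z|<\ep\}$. Arguing by contradiction and extracting subsequences, it follows that for small enough fixed $\delta$ and large $n$, uniformly over \eqref{near}, the probability of $\dist(\mu_A,\mu_g)>\ep$ is as small as we wish and the bound of (b) holds. By Remark \ref{cond}, this gives (1) and (3).

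Assertion (a) follows from Section \ref{stwo} and Lemma \ref{lconc}. For (b), write $U=V_1R(y)V_2$ as in Section \ref{stwo}, and let $W^0$ be the function $W$ of $T^0$. As $W-W^0=o(n^2)$, the bound \eqref{ldp} still holds. A change of $y_1$ modifies $U$ by a matrix of rank two, hence $W-W^0$ by $o(n)$. So given $V_1$, $V_2$ and the other $y_i$, the density of $y_1$ is proportional to
$$\exp\Big(2\sum_{i\ne1}\log|y-y_i|+(n_1-n_2)\log y-\beta ny+o(n)\Big).$$
By Lemma \ref{lkappa}, $\nu_\beta$ is a Marchenko--Pastur measure with upper edge $y_+=g_c/g<1$. Its effective potential
$$\varphi(y)=\beta y-\tfrac13\log y-2\int\log|y-y'|\,d\nu_\beta(y')$$
is equal to a constant $\varphi_0$ on its support and is strictly increasing on $[y_+,1]$. Fix small $\ep',\ep''>0$, and suppose that $\frac1n\sum_{i\ne1}\delta_{y_i}$ is close enough to $\nu_\beta$. Truncating the logarithm, we see that the exponential above is at most $e^{-n(\varphi(y_++\ep')-\ep'')}$ on $[y_++\ep',1]$. By Jensen's inequality on the support of $\nu_\beta$, its integral over $[0,1]$ is at least $e^{-n(\varphi_0+\ep'')}$. With \eqref{ldp} and a union bound, we get $\max_iy_i\le y_++\ep'$ with probability at least $1-e^{-cn}$.

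On this event, the singular values of $U_{11}$ are at least $\sqrt{1-y_+-\ep'}$. The matrix $UT^0$ is block triangular, with diagonal blocks $2U_{11}$ and $0$. For small $\ep'$, its resolvent is therefore bounded on \eqref{ann}, uniformly in $n$. Since $\|UT-UT^0\|\to0$, (b) follows by continuity of the eigenvalues.

Finally, for $g<g_c$, $\mu_g$ is a ring law by Theorem \ref{ttwo}. It has an atom at $0$, because $UT^0$ has rank $n_1$. It is not $\delta_0$, because \eqref{var2} gives $\Phi_{\mu_g}(\ell)\ge\ell/3-C$. This proves (2). \qed

\section{Proofs of the technical results}\label{stec}

\subsection{Proof of Lemma \ref{lsv}}

Put
$$Y=A-z,\quad G=(YY^*+\eta^2)^{-1},\quad\wt G=(Y^*Y+\eta^2)^{-1},\quad R=Y^*G,\quad\Gamma=AR,$$
and $v=\eta\tr G=\eta\tr\wt G$. Thus $\partial_\eta f_\eta=2v$ and $\partial_zf_\eta=-\tr R$.

For skew-Hermitian $E$, let $\partial_E$ be the derivative along $e^{tE}U$. Then $\E[\partial_EF+F\,\partial_EW]=0$ for smooth $F$, and we extend this identity to all $E$ by complex linearity. From $\partial_EA=EA$ and $\partial_EA^*=-A^*E$, we get
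$$\partial_E\Gamma=E\Gamma-\Gamma E\Gamma-\eta^2A\wt GA^*EG,\qquad\partial_EW=2gn\Tr\big(E[UBU^*,B]\big).$$
Take for $E$ the matrix unit $E_{ab}$, take $F=\Gamma_{ab}$, and sum over $a,b$. This gives
\begin{equation}\label{sd}
\E\big[\eta^2\tr(A\wt GA^*)\tr G\big]=\E\big[\tr\Gamma-(\tr\Gamma)^2+2g\tr(\Gamma[UBU^*,B])\big].
\end{equation}
As $A=Y+z$, we have $\tr(A\wt GA^*)\ge\frac12|z|^2\tr\wt G-1$. So the quantity averaged on the left is at least $\frac12|z|^2v^2-1$. Let $z$ range over a compact annulus $\mathcal A$ which does not contain $0$. We have $|\tr\Gamma|\le1+|z||\tr R|$, and the last term of \eqref{sd} is bounded by $C(\tr R^*R)^{1/2}\le C(v/\eta)^{1/2}$. Hence
$$\E v^2\le C\big(1+\E|\tr R|^2+\eta^{-1/2}\,\E v^{1/2}\big).$$

By the Cauchy--Binet formula, $nf_\eta$ is the logarithm of a sum of squared moduli of polynomials in $z$. So $f_\eta$ is subharmonic, and it equals $2\log|z|+o(1)$ at infinity. It follows that $\partial_zf_\eta$ is the Cauchy transform of a probability measure, whence $\int_{\mathcal A}|\tr R|^{3/2}\le C$. As $|\tr R|\le1/\eta$, we get $\int_{\mathcal A}|\tr R|^2\le C\eta^{-1/2}$. Thus $x=\int_{\mathcal A}\E v^2$ satisfies $x\le C\eta^{-1/2}(1+x^{1/4})$, which implies $x\le C\eta^{-2/3}$. Consequently $\int_{\mathcal A}\E v\le C\eta^{-1/3}$, and by integration in $\eta$,
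$$\int_{\mathcal A}\E(f_\eta-f_0)\le C\eta^{2/3}.$$
Both $\E f_\eta$ and $\E f_0$ are radial, and are convex functions of $\log|z|^2$ with slopes in $[0,1]$. Their difference is therefore a non-negative $1$-Lipschitz function of $\log|z|^2$, and the integral bound gives the pointwise one. \qed

\subsection{Proof of Lemma \ref{lconc}}

For fixed $z$ and $\eta>0$, the variable $f_\eta(z)$ is bounded. By Jensen's inequality and concentration,
$$\E f_0\le\tfrac1n\log\E e^{nf_0}\le\tfrac1n\log\E e^{nf_\eta}\le\E f_\eta+o(1),$$
so (1) follows from Lemma \ref{lsv}.

Next, $\E|f_0-\E f_0|\le2\E(f_\eta-f_0)+\E|f_\eta-\E f_\eta|$, so the left-hand side tends to $0$ for each $z\ne0$. It is bounded by the locally integrable function $4\log(1+M/|z|)$, because $f_0\le2\log(M+|z|)$ and $\E f_0\ge2\log|z|$. Hence $f_0-\E f_0\to0$ in $L^1_{\rm loc}$, in probability. Taking Laplacians gives (2).

For (3), note that uniformly in $U$, the functions $W$ of $T$ and $T'$ differ by $o(n^2)$, and the functions $f_\eta(z)$ differ by $o(1)$, by \eqref{lip}. So an event with probability $e^{-cn^2}$ for $T$ has probability at most $e^{-cn^2/2}$ for $T'$, when $n$ is large. Thus $T'$ is concentrated and the means of $f_\eta(z)$ differ by $o(1)$. We conclude by Lemma \ref{lsv}. \qed

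\subsection{Proof of Proposition \ref{pspin}}

(1) Let $\varrho(U)=\Lambda^kU\otimes\overline{\Lambda^kU}$. For $|I|=|J|=k$, we have $\Pi(I,J)=\la e_I\otimes e_I,\E[\varrho(U)]\,e_J\otimes e_J\ra$. Moreover $\Tr(BUBU^*)=\la B,\operatorname{Ad}(U)B\ra$. So for each vector $x$ and each $m\ge0$, the integral
$$\int\Tr(BUBU^*)^m\,\la x,\varrho(U)x\ra\,dU$$
is the squared norm of the projection of $B^{\otimes m}\otimes x$ onto the invariant vectors. Expanding $e^W$ shows that $\E\varrho(U)$, and hence $\Pi$, is positive semidefinite.

As $\Lambda^kU$ is unitary, the block of $\Pi$ indexed by the sets of size $k$ is doubly stochastic. So it has norm $1$, and it dominates the projection onto the constant vector. This gives $\Pi(I,I)\ge\binom nk^{-1}\ge2^{-n}$. The last property is Jacobi's identity for complementary minors.

(2) Formula \eqref{sp1} follows from the expansion in principal minors and the Cauchy--Binet formula. By homogeneity and continuity, it implies that for every real product vector,
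$$\la\xi,\Pi\xi\ra=\E\big[\det\big(\la\xi_i,\xi_j\ra U_{ij}\big)_{i,j}\,/\det U\big].$$
In the setting of \eqref{sp2}, the determinant in the numerator is unchanged if we leave $U_{I^cI}$ as it is and multiply $U_{II^c}$ by $u$. Multiplying by $U^*$ on the right, we find that the ratio equals $\det(U_{II}U_{II}^*+uU_{II^c}U_{II^c}^*)$. This is the first expression in \eqref{sp2}, and the Cauchy--Binet formula gives the second one.

(3) We have $\det(z-UT)=\sum_I(-1)^{|I|}z^{n-|I|}\det U_{II}\prod_{i\in I}s_i$. The terms are orthogonal, because the law of $U$ is invariant under multiplication by diagonal unitary matrices. Hence $\E|\det(z-A)|^2=\Tr K_\ell$ for $\ell=\log|z|^2$. As $K_\ell$ is positive semidefinite, $\Tr K_\ell\ge\la\chi_\theta,K_\ell\chi_\theta\ra$ for all $\theta$.

For the converse bound, let $n_1,\dots,n_m$ be the multiplicities of the entries of $T$. By Remark \ref{cond}, $\Pi(I,J)$ does not change when $I$ is moved by a permutation which preserves $T$. So the range of $K_\ell$ lies in $\bigotimes_j\operatorname{Sym}^{n_j}\C^2$. By Schur's lemma, the orthogonal projection onto this space is $\prod_j(n_j+1)$ times the average of $\chi\chi^*$, where $\chi=\bigotimes_j\chi_j^{\otimes n_j}$ and the $\chi_j$ are independent uniform unit vectors of $\C^2$. Hence
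$$\Tr K_\ell\le(n+1)^m\max_\chi\,\la\chi,K_\ell\chi\ra .$$
The entries of $K_\ell$ are non-negative, so the maximum is attained at vectors $\chi_j$ with non-negative entries. We conclude by Lemma \ref{lconc}(1). \qed

\subsection{Proof of Lemma \ref{lweak}}

We use the Bakry--\'Emery criterion in the following form \cite[Section 4.4 and Appendix F]{AGZ}, \cite{BGL}. With the metric $\|\cdot\|_2$, the group $SU(m)$ has Ricci curvature $m/2$. If $\operatorname{Hess}W\le m/2-\rho$ with $\rho>0$, then the probability measure proportional to $e^W$ satisfies $\rho\operatorname{Var}F\le\E|\nabla F|^2$. Moreover $\pro(|F-\E F|>t)\le2e^{-\rho t^2/2}$ for real $1$-Lipschitz $F$.

Let $L=\max_ib_i-\min_ib_i$. For skew-Hermitian $E$,
$$\Big|\frac{d^2}{dt^2}W(Ue^{tE})\Big|_{t=0}\Big|=2gn\,\big|\Tr\big([E,U^*BU][E,B]\big)\big|\le2gnL^2\|E\|_2^2 .$$
By \eqref{small}, $2gL^2\le\frac14-c_0$ for some $c_0>0$.

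(1) We can write $U=U_0\diag(e^{it},1,\dots,1)$, where $U_0\in SU(n)$ has density proportional to $e^W$. Then $|F(U)-F(U_0)|\le2C/n$, and $F$ is $C/\sqrt n$-Lipschitz. The criterion applies with $\rho=n/4$.

(2) Passing to complements, we may suppose that $|I|\le n/2$. Let $l\le c_2n$ with $c_2=\min(c_0,\delta/2)$. Let $J$ satisfy $|J|=|I|$ and $|J\setminus I|=l$, let $i\in J\cap I$, and put $S=I^c\setminus J$, so that $|S|\ge n/2-l$.

Let $H$ be the special unitary group on the coordinates $S\cup\{i\}$, and condition on the coset $UH$. The conditional law satisfies the criterion with
$$\rho=|S|/2-2gnL^2\ge c_0n/2 .$$
It is invariant under the diagonal matrices of $H$, so $F=\det U_{IJ}$ has conditional mean zero. Among the columns in $J$, the group $H$ moves only the column $i$, and $F$ is linear in that column. Writing $J_{ij}=(J\setminus\{i\})\cup\{j\}$, we get
$$|\nabla F|^2\le|F|^2+\sum_{j\in S}|\det U_{IJ_{ij}}|^2 .$$
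The Poincar\'e inequality, applied to the real and imaginary parts of $F$, therefore gives
$$\sum_{j\in S}\Pi(I,J_{ij})\ge(c_0n/2-1)\,\Pi(I,J).$$
Now sum over $J$ and over the $|I|-l\ge\delta n/2$ choices of $i$. Each $J'$ with $|J'\setminus I|=l+1$ is obtained $(l+1)^2$ times as $J_{ij}$. So $(l+1)^2p_{l+1}(I)\ge(c_1n)^2p_l(I)$ for some $c_1>0$ and all large $n$. We conclude by induction, as $l!\le l^l$. \qed

\subsection{Proof of Lemma \ref{lkappa}}

Put $a=|\alpha_1-\alpha_2|$ and $\kappa'=\int\frac y{1-y}\,d\nu_\beta$, and suppose first that $\kappa'<\infty$. For smooth $h$ vanishing at $0$ and $1$, the variation of \eqref{energy} along the maps $y\mapsto y+th(y)$ gives
$$\int\Big(\beta-\frac ay\Big)h(y)\,d\nu_\beta(y)=\iint\frac{h(y)-h(y')}{y-y'}\,d\nu_\beta(y)\,d\nu_\beta(y').$$
Take $h(y)=y(1-y)/(w-y)^2$ and let $w\downarrow1$. Then $h(y)$ increases to $y/(1-y)$. The divided difference tends to $\frac1{(1-y)(1-y')}$ and is bounded by three times this limit. By dominated convergence, $\beta\kappa'-a(\alpha+\kappa')=(\alpha+\kappa')^2$, that is,
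\begin{equation}\label{loop}
\beta=1+\kappa'+\sigma^2/\kappa' .
\end{equation}
This forces $\beta\ge1+2\sigma$, so $\kappa'=\infty$ when $\beta<1+2\sigma$.

For $\beta>0$, the minimizer of \eqref{energy} on $[0,\infty)$ is $\alpha$ times the Marchenko--Pastur law of an $n_1\times n_2$ Gaussian matrix with entries of variance $1/(\beta n)$. Its upper edge is $(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2/\beta=(1+2\sigma)/\beta$. For $\beta\ge1+2\sigma$ it is supported by $[0,1]$, so it equals $\nu_\beta$. Its density vanishes like a square root at the upper edge, so $\kappa'$ is finite, and by scaling $\kappa'$ decreases with $\beta$. At $\beta=1+2\sigma$, \eqref{loop} gives $\kappa'=\sigma$. Hence $\kappa'$ is the smaller solution of \eqref{loop}. \qed

\subsection{Proof of Lemma \ref{lomega}}

Put $a_j=b_j-x$ for $j\ne i$, and $N=2gn$, so that $Nd^2=2n$. Consider the Fock space of entire functions with norm
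$$\|f\|^2=\frac N\pi\int_\C|f(t)|^2e^{-N|t|^2}\,d^2t .$$
Its reproducing kernel is $e^{Nt\bar t'}$. The unit kernel vectors at two real points $a,a'$ have scalar product $e^{-ng(a-a')^2}$. A ratio of Gram determinants being a squared distance, we have
$$\omega_i(x)=\max\{|f(0)|^2:\ \|f\|\le1,\ f(a_j)=0\text{ for all }j\ne i\}.$$

(1) If $\|f\|\le1$, then $|f(t)|^2\le e^{N|t|^2}$. This gives $\omega_i\le1$. The second bound follows from Jensen's formula on the circle $|t|=d$.

(2) Take
$$f(t)=\prod_{|a_j|<d}(1-t/a_j)\prod_{|a_j|\ge d}(1-t/a_j)\,e^{t/a_j}.$$
We have $|(1-u)e^u|^2\le e^{|u|^2}$ for all $u\in\C$, and $|1-t/a|^2\le2d^2a^{-2}e^{|t|^2/d^2}$ for $0<|a|<d$. As $n/d^2=N/2$, it follows that
$$\frac1{\omega_i(x)}\le\|f\|^2\le2\prod_{|a_j|<d}\frac{2d^2}{a_j^2}\le2\prod_{|a_j|<d}\Big(1+\frac{2^{1/4}\sqrt d}{\sqrt{|a_j|}}\Big)^4 .$$
The average of $|b_j-x|^{-1/2}$ over $x\in J$ is at most $2\sqrt{2/h}$. By concavity of the logarithm, the average of $\log\omega_i$ over $J$ is thus at least $-\log2-m\,\vartheta(d/h)$. Jensen's inequality on $J$ concludes the proof. \qed

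\end{document}
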